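\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\TH}{T_{\rm H}}
\newcommand{\kH}{\kappa_{\rm H}}

\begin{document}

\begin{center}
{\Large\bf HOT BLACK HOLES \\[5pt] IN SCALAR-TENSOR THEORIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that black holes with scalar hair need not be cold in vacuum
scalar-tensor gravity without a potential. For a class of anomalous
Bergmann--Wagoner theories containing one free function, we construct in
quadratures a two-parameter family of static, axisymmetric, asymptotically flat
black holes with finite horizon area and nonzero Hawking temperature $\TH$.
The metric and the effective gravitational constant $1/\phi$ are analytic
outside and across the horizon. On the horizon, $1/\phi$ vanishes along a single
generator, which is the least that the no-hair theorem permits. The product
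$8\pi M\TH$ takes every value between 0 and 1, and the family joins a spherical
cold black hole of finite area to the Schwarzschild solution. The same theories
admit two non-extremal black holes in static equilibrium without struts.
\end{abstract}

\section{Introduction}

Vacuum scalar-tensor theories (STT) without a potential have black holes other
than those of general relativity, but the known asymptotically flat examples are
cold. Bronnikov, Constantinidis, Evangelista and Fabris \cite{cold}, building on
\cite{CL}, surveyed the static, spherically symmetric solutions of the
Bergmann--Wagoner class. They found hairy black holes in anomalous theories,
$2\omega+3<0$, always with $\TH=0$. Most of these have horizons of infinite area
(Type B). A regular horizon of finite area (Type A) proved possible only on the
wormhole branch, with $\phi\to\infty$ on the whole horizon, and finding explicit
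examples was left open. Later work \cite{BCCF,CC} described the causal structure
and found infinite tidal forces at the Type B horizons that can be reached in
finite proper time. The temperature remained zero. The black hole with a
conformally coupled scalar \cite{BBMB} is cold as well.

Without spherical symmetry the main known result is negative. Hawking's theorem
\cite{Haw}, extended in \cite{SF} and reviewed in \cite{YD}, forces $\phi$ to be
constant if it is regular on and outside the horizon. The theorem does not apply
if $\phi$ diverges somewhere on the horizon, but we know of no earlier example
of this kind with $\TH>0$. Hot hairy black holes do appear when a potential is
added \cite{BF}. The non-spherical massless solution of \cite{Maz} has a singular
axis and is not asymptotically flat.

Our aim is to show that the zero temperature found in \cite{cold} is a
consequence of spherical symmetry. We construct hairy Type A black holes with
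$\TH>0$ and an analytic bifurcate horizon (Sec.\,4). They exist in theories that
also have cold Type A holes, which we write down and recover as a limit
(Sec.\,5). We then obtain static pairs of hot black holes (Sec.\,6).

Several tools are borrowed. These are the two-sheeted Weyl form of the
Ellis--Bronnikov wormhole \cite{EB,Cle,GV}, the closed-form Green function of
that wormhole \cite{Lin}, and the treatment of distorted horizons in \cite{GH}.
Closing an asymptotically Euclidean end by one conformal point is familiar from
gravitational instantons \cite{Kro}, and conformal continuations in STT are
discussed in \cite{CC}. Accelerated wormholes are known in theories with a
potential \cite{NT}. The new step is to accelerate only one end of the massless
wormhole. We find that this can be done with no ring or conical singularity, and
that in the Jordan frame the accelerated end closes up into one point of a
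non-degenerate horizon.

\section{Weyl Metrics near a Horizon}

We first collect some general facts about static, axisymmetric fields. The
signature is $(-+++)$, subscripts on functions denote derivatives, and
``analytic'' means real-analytic. In the Einstein frame every anomalous STT has
the vacuum equations
\begin{equation}\label{E}
 \bar R_{\mu\nu}=-2\psi_\mu\psi_\nu,\qquad \bar\Box\psi=0 .
\end{equation}
For the Weyl metric
\begin{equation}\label{W}
 \bar g=-\e^{2U}dt^2+\e^{-2U}\bigl(\e^{2\gamma}|dZ|^2+\rho^2d\varphi^2\bigr),
 \qquad Z=z+i\rho,
\end{equation}
they reduce to the following \cite{Cle,GV}: $U$ and $\psi$ are harmonic in the
flat space with cylindrical coordinates $(\rho,z,\varphi)$, and
\begin{equation}\label{gam}
 \gamma_Z=2i\rho\,(U_Z^2-\psi_Z^2),\qquad
 \partial_Z=\tfrac12(\partial_z-i\partial_\rho).
\end{equation}
For any harmonic $f$, the Laplace equation gives
\begin{equation}\label{int}
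 \partial_{\bar Z}\,(2i\rho f_Z^2)=-|f_Z|^2 .
\end{equation}
The right-hand side is real, so (\ref{gam}) is locally integrable. At exceptional
points we shall use an elementary fact.

\begin{itemize}
\item {\bf Statement 1.} Let a complex function $f(w)$ be smooth and bounded in a
punctured disc, and let $f_{\bar w}$ agree there with a function analytic in the
whole disc. Then $f$ extends analytically to the centre.
\end{itemize}

Indeed, integrating the Taylor series of $f_{\bar w}$ term by term in $\bar w$
gives an analytic $f_0$ such that $f-f_0$ is holomorphic and bounded. The
singularity of $f-f_0$ is therefore removable.

A horizon is represented by a rod, that is, an interval of the line $\rho=0$ on
which $U-\ln\rho$ is finite. Fix $z_0$ and $\kappa>0$, put $D=|Z-z_0|$, and write
\begin{equation}\label{split}
 U=\tfrac12\ln[\kappa(D+z-z_0)]+V .
\end{equation}
The first term is the potential of the rod $z<z_0$. Define $Y=P+iS$ by
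$Y^2=2(Z-z_0)$, with $P,S\ge0$. Then $\rho=PS$ and $D+z-z_0=P^2$, so the rod is
$P=0$ and the axis is $S=0$. The metric becomes
\begin{equation}\label{PS}
 \kappa\bar g=-\kappa^2P^2\e^{2V}dt^2+\e^{2\nu}(dP^2+dS^2)+S^2\e^{-2V}d\varphi^2,
 \qquad \nu=\gamma-V+\ln\frac{|Y|}{P}.
\end{equation}
Substituting $U_Y=1/(2P)+V_Y$ into (\ref{gam}) and (\ref{int}), we obtain
\begin{align}
 \nu_Y&=\frac{2iPS\,(V_Y^2-\psi_Y^2)-\bar YV_Y}{Y},\label{nu1}\\
 \Delta\nu&=|\nabla\psi|^2-|\nabla V|^2-\Delta V-2\nabla\ln P\cdot\nabla V .\label{nu2}
\end{align}
Here $\nabla$ and $\Delta$ are the flat operators of the $Y$ plane.
Eq.\,(\ref{nu2}) keeps its form in any other conformal coordinate.

\begin{itemize}
\item {\bf Statement 2.}
(a) Let $V$ and $\psi$ be analytic functions of $(\rho^2,z)$ near a point of the
line $\rho=0$. Then $\nu$ is an analytic function of $(P^2,S^2)$ near that point,
and $\nu-V$ is constant along the rod.

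(b) Let $V$ and $\psi$ be harmonic everywhere outside a ball and tend to zero at
infinity. Put $y=p+is=1/\bar Y$. Then $V/|y|^2$, $\psi/|y|^2$ and $\nu$ are
analytic functions of $(p^2,s^2)$ near $y=0$.
\end{itemize}

In case (a), $V$ and $\psi$ are analytic and even in $P$ and $S$, because
$\rho^2=P^2S^2$ and $z=z_0+(P^2-S^2)/2$. The right-hand side of (\ref{nu1}) thus
extends across both coordinate axes. It is analytic for $Y\ne0$ and bounded near
$Y=0$. The right-hand side of (\ref{nu2}) is analytic, since $V_P/P$ is. By
Statement 1, $\nu_Y$ is analytic at $Y=0$ as well. The closed form $d\nu$ is
invariant under $P\to-P$ and $S\to-S$, so $\nu$ is even in both variables. On
$P=0$, Eq.\,(\ref{nu1}) reads $\nu_Y=V_Y$, so $\nu-V$ is constant there.

In case (b), the Kelvin transformation shows that each of $V$ and $\psi$ has the
form $D^{-1}h\bigl(\rho^2/D^4,(z-z_0)/D^2\bigr)$, with $h$ analytic at the origin.
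Since
\[
 D^{-1}=2|y|^2,\qquad \rho/D^2=4ps,\qquad (z-z_0)/D^2=2(p^2-s^2),
\]
the claims about $V$ and $\psi$ follow. Eq.\,(\ref{nu1}) gives
$|\nu_y|\le|y|(|V_y|^2+|\psi_y|^2)+|V_y|$, which is bounded. Since $P=p/|y|^2$,
the last term of (\ref{nu2}), written in the $y$ plane, is
\[
 -\frac{2V_p}{p}+\frac{4(pV_p+sV_s)}{|y|^2}.
\]
This is analytic because $V$ is even in $p$ and divisible by $|y|^2$. Statement 1
and the reflection argument now apply as before, which completes the proof.

The surface gravity
$\kH=\lim_{\rho\to0}\rho^{-1}\e^{2U-\gamma}=\kappa\,\e^{V-\nu}|_{P=0}$ is
therefore constant along a rod. On the adjoining axis $\gamma$ is constant by
(\ref{gam}), and $\nu=\gamma-V$. Evaluating at an end of the rod, either finite
as in (a) or infinite as in (b), we get
\begin{equation}\label{kap}
 \kH=\kappa\,\e^{2V-\gamma}\big|_{\rm end},
\end{equation}
where $\gamma$ is the value on the axis.

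Suppose that $\gamma=0$ on the axis and that $\kappa$ is chosen equal to $\kH$.
Then $\nu=V$ on $P=0$ and $\nu=-V$ on $S=0$. In the coordinates
$X\pm T=P\e^{\pm\kappa t}$, $x_1+ix_2=S\e^{i\varphi}$, the metric (\ref{PS}) reads
\begin{multline}\label{Kr}
 \kappa\bar g=\e^{2V}(dX^2-dT^2)+\e^{-2V}(dx_1^2+dx_2^2)\\
 +\frac{\e^{2\nu}-\e^{2V}}{P^2}(X\,dX-T\,dT)^2
 +\frac{\e^{2\nu}-\e^{-2V}}{S^2}(x_1dx_1+x_2dx_2)^2 .
\end{multline}
The four coefficients are analytic functions of $P^2=X^2-T^2$ and
$S^2=x_1^2+x_2^2$, and the determinant is $-\e^{4\nu}$. So (\ref{Kr}) is an
analytic extension across the bifurcate horizon $X=\pm T$. In case (b), the same
expression with $(p,s)$ in place of $(P,S)$ represents $\kappa|y|^4\bar g$.

\section{Criteria for black hole selection}

We consider the Bergmann--Wagoner Lagrangian
\begin{equation}\label{L}
 L=\sqrt{-g}\,\Bigl(\phi R-\frac{\omega(\phi)}{\phi}\,g^{\mu\nu}\phi_\mu\phi_\nu\Bigr)
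\end{equation}
with $2\omega+3<0$. It is convenient to specify the theory by a function $F(\psi)$:
\begin{equation}\label{F}
 \phi=F^{-2},\qquad 2\omega+3=-F^2/F'^2 .
\end{equation}
Then $(\phi g,\psi)$ obeys (\ref{E}). A constant rescaling of the metric preserves
the vacuum equations, so we normalize
\begin{equation}\label{J}
 g=(F/F_\infty)^2\,\bar g ,
\end{equation}
where $F_\infty$ is the value of $F$ at spatial infinity.

We call the theory {\it admissible} if $F$ is analytic in a neighbourhood of
$[0,\pi]$ and
\[
 F(0)=0,\qquad F'(0)>0,\qquad F>0\ \text{ on }(0,\pi].
\]
At a zero of $F'$, if there is one, $\omega$ is infinite and $\psi$ is the proper
field variable. In an admissible theory $(2\omega+3)\phi$ tends to a negative
constant as $\phi\to\infty$. Examples are given in Sec.\,5.3.

In terms of $g$, Eqs.\,(\ref{E}) take a form that remains regular at $F=0$:
\begin{equation}\label{reg}
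\begin{gathered}
 F^2R_{\mu\nu}+2F\nabla_\mu\nabla_\nu F+\bigl(F\Box F-3(\nabla F)^2\bigr)g_{\mu\nu}
   =-2F^2\psi_\mu\psi_\nu,\\
 F\Box\psi=2\nabla F\cdot\nabla\psi .
\end{gathered}
\end{equation}

A solution will be called a {\it hot black hole} if it meets three conditions.
\begin{description}
\item[H1.] The exterior is static, asymptotically flat and analytic, with no
conical singularities, and $0<\phi<\infty$ there.
\item[H2.] The metric $g$ extends analytically across a bifurcate Killing horizon
with compact cross-sections, which bounds the exterior.
\item[H3.] The field $\psi$, and hence $1/\phi$, extends analytically too, and
Eqs.\,(\ref{reg}) hold on the whole extension.
\end{description}

Condition H2 implies all five criteria for a Type A black hole used in
\cite{cold}: a null Killing vector, finite area, infinite signal delay, finite
temperature and finite curvature. It also gives $\TH>0$ and finite tidal forces.
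As with the Type A holes of \cite{cold} and the solution of \cite{BBMB}, we allow
$\phi$ itself to be unbounded at the horizon.

\section{Hot Black Holes in Admissible Theories}

\subsection{The solution}

Fix $a>0$ and $0<\beta<\pi$. For $0<\alpha<\pi$ and $0\le\theta\le\pi$, put
\[
 w=\ln\tan\frac\alpha2+i\theta,\qquad Z=a\sinh w,
\]
so that
\[
 \rho=\frac{a\sin\theta}{\sin\alpha},\qquad z=-a\cot\alpha\cos\theta,\qquad
 \partial_w=\tfrac12(\sin\alpha\,\partial_\alpha-i\partial_\theta).
\]
This strip covers the Weyl half-plane twice. The only branch point is
$\alpha=\theta=\pi/2$, which we call the ring. Spatial infinity will be
$\alpha=\pi$, and the horizon will be
\[
 H=\{\theta=0,\ 0\le\alpha\le\beta\}.
\]

Regard $(\alpha,\theta,\varphi)$ as polar coordinates on the unit 3-sphere. Let
$\delta\in[0,\pi]$ be the distance to the point $\alpha=\sigma$, $\theta=0$:
\[
 \cos\delta=\cos\alpha\cos\sigma+\sin\alpha\sin\sigma\cos\theta .
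\]
We define
\begin{gather}
 \bar g=-\e^{2U}dt^2+\frac{a^2\e^{-2U}}{\sin^2\alpha}
 \Bigl[\e^{2K}\Bigl(\frac{d\alpha^2}{\sin^2\alpha}+d\theta^2\Bigr)
 +\sin^2\theta\,d\varphi^2\Bigr],\label{sol}\\
 U=\frac1{2\pi}\int_0^\beta\Bigl[(\pi-\alpha)\cos\sigma
 -\frac{(\pi-\delta)\sin\alpha}{\sin\delta}\Bigr]\frac{d\sigma}{\sin\sigma},\label{U}\\
 \psi=q\alpha,\qquad q=\sqrt{1-j^2},\qquad j=\frac{\beta}{2\pi},\label{psi}\\
 K_w=\frac{2i\sin\theta\,(U_w^2+j^2\alpha_w^2)}{\cos\theta-i\cos\alpha\sin\theta},
 \qquad K|_{\alpha=\pi}=0 .\label{K}
\end{gather}
Our main result is the following.

\begin{itemize}
\item {\bf Statement 3.} In every admissible theory, and for all $a>0$ and
$0<\beta<\pi$, Eqs.\,(\ref{J}) and (\ref{sol})--(\ref{K}) define a hot black hole.
Its horizon is connected and has spherical topology. The scalar $\phi$ is
nonconstant, and on the future horizon it is finite except along one generator.
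The temperature, the Einstein-frame mass and the horizon area are
\begin{equation}\label{TM}
\begin{gathered}
 \TH=\frac{\sin\beta}{4\pi a},\qquad M=\frac{a}{2\pi}(1-\beta\cot\beta),\\
 {\cal A}=\frac{4\pi a^2}{F_\infty^2\sin\beta}\int_0^\beta
 \frac{F(q\alpha)^2}{\sin^2\alpha}\,d\alpha<\infty,
\end{gathered}
\end{equation}
where $F_\infty=F(q\pi)$.
\end{itemize}

The proof occupies the rest of this section.

\subsection{The potential}

In the coordinates $(\alpha,\theta)$ the flat Laplace equation is
\[
 f_{\alpha\alpha}+\frac{f_{\theta\theta}+\cot\theta\,f_\theta}{\sin^2\alpha}=0 .
\]
Thus $\alpha$ is harmonic. For $f=u\sin\alpha$ the equation becomes
$(\Delta_{S^3}-1)u=0$, which is solved by $u=h(\delta)/\sin\delta$ with any linear
function $h$. Hence the integrand of (\ref{U}) is harmonic for each $\sigma$.

The ratio $(\pi-\delta)/\sin\delta$ is an analytic function of $\cos\delta$ for
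$\delta\ne0$. The bracket in (\ref{U}) vanishes at $\sigma=0$, where
$\delta=\alpha$, and this cancels the zero of $\sin\sigma$. It follows that $U$ is
harmonic and analytic in $(\alpha,\cos\theta)$ off $H$, up to and including
$\alpha=\pi$.

At the ring we have $\delta=\pi/2$, $\delta_\alpha=\cos\sigma$ and
$\delta_\theta=\sin\sigma$ for every $\sigma$. The derivative of
$(\pi-\delta)/\sin\delta$ at $\delta=\pi/2$ is $-1$. Therefore
\begin{equation}\label{ring}
 U_\alpha=0,\qquad U_\theta=\frac{\beta}{2\pi}=j\qquad\text{at the ring}.
\end{equation}

At $\alpha=\pi$ we have $\delta=\pi-\sigma$ and $U=0$. With $r=a/\sin\alpha$,
\begin{equation}\label{inf}
 U=\frac{a}{2\pi r}\int_0^\beta\Bigl(\cot\sigma-\frac{\sigma}{\sin^2\sigma}\Bigr)d\sigma
 +O(r^{-2})=-\frac Mr+O(r^{-2}),
\end{equation}
where $M$ is given by (\ref{TM}). Note that $M>0$.

To describe $U$ near $H$, put $z_\sigma=-a\cot\sigma$. Direct substitution gives
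\[
 D_\sigma\equiv|Z-z_\sigma|=\frac{a\sin\delta}{\sin\alpha\sin\sigma},
\]
and consequently
\begin{equation}\label{Newt}
 \frac{\sin\alpha\,d\sigma}{\sin\delta\,\sin\sigma}=\frac{dz_\sigma}{D_\sigma}
 =-d\ln(D_\sigma+z-z_\sigma),
\end{equation}
the differentials being taken in $\sigma$. The terms of (\ref{U}) that contain
the factor $\pi$ therefore integrate to
$\frac12\ln[(D_\sigma+z-z_\sigma)\sin\sigma]\big|_0^\beta$. The argument of the
logarithm tends to $2a$ as $\sigma\to0$. So $U$ has the form (\ref{split}) with
\begin{equation}\label{V}
 z_0=z_\beta,\qquad \kappa=\frac{\sin\beta}{2a},\qquad
 V=\frac1{2\pi}\int_0^\beta\Bigl[\frac{\delta\sin\alpha}{\sin\delta}
 -\alpha\cos\sigma\Bigr]\frac{d\sigma}{\sin\sigma}.
\end{equation}

The ratio $\delta/\sin\delta$ is analytic in $\cos\delta$ for $\delta\ne\pi$, and
the bracket again vanishes at $\sigma=0$. Hence $V$ is harmonic and analytic off
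the arc $\{\theta=\pi,\ \alpha\ge\pi-\beta\}$. In particular it is so along the
whole line $\theta=0$, $\alpha<\pi$, and for all small $\alpha$. Moreover, $V=0$
at $\alpha=0$.

\subsection{The ring, the axis and infinity}

The metric (\ref{sol}) is (\ref{W}) with $K=\gamma+\ln(|\cosh w|\sin\alpha)$. We have
\[
 \partial_w\ln(|\cosh w|\sin\alpha)=\frac{2i\rho\,\alpha_w^2}{Z_w},\qquad
 \sin\alpha\cosh w=\cos\theta-i\cos\alpha\sin\theta .
\]
Eq.\,(\ref{gam}) is therefore equivalent to
$K_w=2i\rho\,[U_w^2+(1-q^2)\alpha_w^2]/Z_w$, which is (\ref{K}).

The denominator of (\ref{K}) vanishes only at the ring, and to first order. There
(\ref{ring}) gives $U_w=-ij/2$, while $\alpha_w=1/2$, so the numerator vanishes
too. This is the reason for the choice of $q$ in (\ref{psi}). The right-hand side
of (\ref{K}) is thus bounded near the ring. By (\ref{int}), its $\bar w$
derivative is $-|U_w|^2-j^2|\alpha_w|^2$, which is real and analytic. By
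Statement 1, Eq.\,(\ref{K}) defines a closed analytic form $dK$ on the whole open
strip. The strip is simply connected, so $K$ exists and is analytic there.

Near $\alpha=\pi$, both $U_w$ and $\alpha_w$ equal $\sin\alpha$ times an analytic
function, and the denominator of (\ref{K}) does not vanish. Hence $K$ extends
analytically to $\alpha=\pi$ and is constant there. We may take this constant to
be zero, and then $K=O(r^{-2})$.

The axis consists of the two pieces $\{\theta=0,\ \alpha>\beta\}$ and
$\{\theta=\pi\}$. By (\ref{K}), $K$ extends across each of them as an even
analytic function of $\theta$ and is constant along it. Both pieces reach
$\alpha=\pi$, so $K=\gamma=0$ on both. Thus $(\e^{2K}-1)/\sin^2\theta$ is analytic,
and so is (\ref{sol}) on the axis. There are no struts.

Eqs.\,(\ref{E}) hold off the ring and the axis by construction, and on them by
continuity. By (\ref{inf}) and $K=O(r^{-2})$, the metric $\bar g$ is
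asymptotically flat with mass $M$. Since $0<\psi<q\pi<\pi$, the factor $F$ in
(\ref{J}) is positive and analytic throughout the exterior. This proves H1.

\subsection{The horizon}

Along $\theta=0$ the pair $(\rho^2,z)$ is an analytic coordinate system equivalent
to $(\alpha,\cos\theta)$. So Statement 2(a) applies at every point of $H$ with
$\alpha>0$. The region of small $\alpha$ is mapped one-to-one onto a neighbourhood
of $Z=\infty$. There $V$ and $\psi$ are harmonic and tend to zero, so
Statement 2(b) applies at $\alpha=0$.

At the end $\alpha=0$ we have $V=0$, and $\gamma=0$ on the adjoining axis
$\theta=\pi$. Eq.\,(\ref{kap}) then gives
\[
 \kH=\kappa=\frac{\sin\beta}{2a}.
\]
As a check, (\ref{kap}) at the other end requires $V=0$ at $\alpha=\beta$,
$\theta=0$. At that point the integrand of (\ref{V}) equals
$(\beta-\sigma)\cot(\beta-\sigma)-\sigma\cot\sigma$, whose integral is indeed zero.

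The extension (\ref{Kr}) is therefore available. For $\alpha>0$ the factor $F$ is
positive and analytic, so $g$ extends analytically across this part of the horizon.

Near $\alpha=0$ we have $\alpha\sim a/D=2a|y|^2$. By Statement 2(b) and
admissibility,
\[
 F(\psi)=|y|^2F_1(p^2,s^2),\qquad F_1(0,0)=2aqF'(0)>0,
\]
with $F_1$ analytic. Hence
\[
 g=\frac{F_1^2}{\kappa F_\infty^2}\;\kappa|y|^4\bar g .
\]
The last factor is the analytic Lorentzian metric (\ref{Kr}) in the variables
$(p,s)$. So $g$ extends analytically here as well, including $y=0$.

The two charts are related by dividing $(T,X,x_1,x_2)$ by $P^2+S^2$, which is
positive and analytic on their overlap. The bifurcation surface is thus a plane
closed by one point into a sphere. This proves H2. Since $F$ is positive on the
horizon for $\alpha>0$, the surface gravity of $g$ is also $\kappa$, and
$\TH=\kappa/2\pi$.

By (\ref{PS}) with $\nu=V$, the area element of $\bar g$ on the horizon is
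$\kappa^{-1}|dz|\,d\varphi$. Multiplying by $(F/F_\infty)^2$ gives the value of
${\cal A}$ in (\ref{TM}). It is finite because $F(0)=0$.

The field $\psi$ is analytic in both charts. Eqs.\,(\ref{reg}) are analytic and
hold in the exterior, so they hold on the connected extension. This proves H3.

Finally, in the second chart $F$ vanishes exactly on the cone
$X^2-T^2+x_1^2+x_2^2=0$. This cone does not enter the exterior. It meets the
future horizon $X=T>0$ only along the generator $x_1=x_2=0$. Statement 3 is proved.

\section{Limiting Cases and Examples}

Eqs.\,(\ref{TM}) give
\begin{equation}\label{MT}
 8\pi M\TH=\frac{\sin\beta-\beta\cos\beta}{\pi},\qquad
 \psi_\infty=q\pi=\sqrt{\pi^2-\beta^2/4}.
\end{equation}
The first expression has derivative $\beta\sin\beta/\pi>0$, so it increases from 0
to the Schwarzschild value 1. The second shows that hot hairy black holes of every
mass $M>0$ exist whenever $\sqrt3\,\pi/2<\psi_\infty<\pi$. The mass felt by distant
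test particles, read off from $g_{tt}$, is $M+qaF'(\psi_\infty)/F_\infty$.

\subsection{$\beta\to0$}

We first write down the cold Type A holes whose possibility was pointed out in
\cite{cold}. The wormhole branch ($k<0$ in that paper) is (\ref{sol}) with
\[
 U=\mu(\alpha-\pi),\qquad K=0,\qquad \psi=\sqrt{1+\mu^2}\,\alpha .
\]
If $\mu\ne0$, assume that $F$ stays analytic and positive up to
$\psi=\pi\sqrt{1+\mu^2}$. With $v=t+a\int\e^{-2U}d\alpha/\sin^2\alpha$ we find
\begin{equation}\label{coldA}
 F_\infty^2\,g=-F^2\e^{2U}dv^2+\frac{F^2}{\sin^2\alpha}
 \bigl(2a\,dv\,d\alpha+a^2\e^{-2U}d\Omega^2\bigr).
\end{equation}
This metric is analytic and non-degenerate at $\alpha=0$, where $g_{vv}$ has a
double zero. The horizon has finite area and $\TH=0$, and $\phi=\infty$ on all of it.

Now let $\beta\to0$ at fixed $a$ in (\ref{sol})--(\ref{K}). Then $j\to0$, and $U$
tends to zero with its derivatives on compact subsets of $0<\alpha\le\pi$. Hence
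$K\to0$ as well. The hot holes thus converge to (\ref{coldA}) with $\mu=0$. Their
area tends to $4\pi a^2F'(0)^2/F_\infty^2$, which is the area of its horizon.

\subsection{$\beta\to\pi$}

Let $\beta\to\pi$ at fixed $M$. Then $a\sim2M(\pi-\beta)\to0$ and $z_\beta\to2M$.
Fix a point $(\rho,z)$ on the sheet $\alpha>\pi/2$, off the segment $\rho=0$,
$0\le z\le2M$. At this point $\pi-\alpha=O(a/r)$.

Split the integral (\ref{U}) at $\sigma=\pi/2$. The first part is $O(a/r)$. In the
second part $\delta\le3\pi/4$ for small $a$, and (\ref{Newt}) gives
\[
 U=-\frac12\int_0^{z_\beta}\frac{dz'}{|Z-z'|}
   +O\Bigl(\frac ar\,|\ln\sin\beta|\Bigr).
\]
So $U$ tends to the Schwarzschild potential of mass $M$, and
$\psi-\psi_\infty=O(a/r)$ tends to zero. Harmonic functions converge together with
their derivatives, so $\gamma$ converges by (\ref{gam}). The exterior metric
therefore tends locally to the Schwarzschild metric.

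\subsection{Particular theories}

Two simple admissible families are
\begin{align*}
 F&=\psi/\sqrt\lambda, & 2\omega+3&=-\lambda/\phi, & \lambda&>0,\\
 F&=\sin(\psi/\sqrt\lambda), & 2\omega+3&=-\lambda/(\phi-1), & \lambda&>1 .
\end{align*}
In the second family $2\omega+3=-\lambda\tan^2(\psi/\sqrt\lambda)$. For
$3<\lambda<4$ the range of $\psi_\infty$ in (\ref{MT}) contains a pole of this
function, so $|\omega|$ at infinity can be arbitrarily large.

For $\lambda=3$, put $\chi=\cot(\psi/\sqrt3)$. The Lagrangian becomes
$\sqrt{-g}\,[(1+\chi^2)R+6(\nabla\chi)^2]$. This is general relativity with a
conformally coupled phantom scalar, the anomalous counterpart of the theory in
\cite{BBMB}.

\section{Two Black Holes in Equilibrium}

On the axis $\theta=\pi$, the potential (\ref{U}) tends to $+\infty$ as
$\alpha\to0$, by (\ref{split}) and (\ref{V}). It tends to zero from below as
$\alpha\to\pi$, by (\ref{inf}). Hence there are points $c_1,c_2\in(0,\pi)$ with
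\begin{equation}\label{signs}
 U_\alpha(c_1,\pi)<0<U_\alpha(c_2,\pi).
\end{equation}
We now show that a small black hole can rest between them.

\begin{itemize}
\item {\bf Statement 4.} Every admissible theory has hot black hole solutions
whose horizon consists of two spheres. Such a solution exists for each $a>0$, each
$0<\beta<\pi$ and each sufficiently small value of the parameter $\eta>0$
introduced below.
\end{itemize}

Let $I=[c-\eta,c+\eta]$, with $c$ between $c_1$ and $c_2$, and put
$H'=\{\theta=\pi,\ \alpha\in I\}$. Let $\delta'$ be the distance on the 3-sphere to
the point $\alpha=\sigma$, $\theta=\pi$. Add to $U$ the function
\[
 W=\frac1{2\pi}\int_I\Bigl[(\pi-\alpha)\cos\sigma
 -\frac{(\pi-\delta')\sin\alpha}{\sin\delta'}\Bigr]\frac{d\sigma}{\sin\sigma}.
\]
As in Sec.\,4.2, $W$ is harmonic and analytic off $H'$ and vanishes at
$\alpha=\pi$. At the ring, $W_\alpha=0$ and $W_\theta=-\eta/\pi$. We therefore take
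$j=(\beta-2\eta)/2\pi$ in (\ref{psi}) and (\ref{K}).

The argument of Sec.\,4.3 again gives an analytic $K$, which vanishes on the two
pieces of the axis that reach infinity. On the third piece, $\theta=\pi$,
$\alpha<c-\eta$, it has some constant value $K_0$. We must arrange that $K_0=0$.

By (\ref{Newt}), near $H'$ we have $U+W=U_{\rm S}+\widetilde V$. Here $U_{\rm S}$
is the Schwarzschild potential of the rod $H'$, and
\[
 \widetilde V=U+\frac1{2\pi}\int_I\Bigl[(\pi-\alpha)\cos\sigma
 +\frac{\delta'\sin\alpha}{\sin\delta'}\Bigr]\frac{d\sigma}{\sin\sigma}
\]
is analytic. Moreover, $\widetilde V-U=O(\eta)$ in the $C^1$ norm near $H'$,
uniformly in $c$.

Let $\ell$ be the length of $H'$ in the coordinate $z$. For either end $z_0$ of
$H'$, orient $z$ so that the other end is $z_1=z_0-\ell$. Then
\[
 U_{\rm S}=\frac12\ln\frac{|Z-z_0|+z-z_0}{|Z-z_1|+z-z_1}.
\]
The denominator is positive and analytic along the axis for $z>z_1$, and it equals
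$2\ell$ at $z_0$. So Statement 2(a) applies, and (\ref{kap}) shows that the surface
gravity of $H'$ equals $\e^{2\widetilde V-\gamma}/2\ell$ at each end. Equating the
two values, we find
\[
 K_0=2\bigl[\widetilde V(c-\eta,\pi)-\widetilde V(c+\eta,\pi)\bigr]
    =-4\eta\,\bigl[U_\alpha(c,\pi)+O(\eta)\bigr].
\]
For small $\eta$ this continuous function of $c$ has opposite signs at $c_1$ and
$c_2$, by (\ref{signs}). We choose $c$ so that $K_0=0$.

The whole axis is now regular. The charts (\ref{Kr}) built at the two ends of $H'$
extend the solution across a second spherical horizon. They are analytically
compatible, because they share the same $\kappa$ and the ratio of their
coordinates $P$ is positive and analytic on the overlap. On this horizon $F>0$.

Finally, $W$ tends to a constant $W_0$ as $\alpha\to0$. Sec.\,4.4 therefore applies
to $H$ with $V$ replaced by $V+W-W_0$ and $\kappa$ replaced by $\kappa\e^{2W_0}$.
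This proves Statement 4.

\section{Concluding remarks}

The results can be summarized as follows.
\begin{enumerate}
\item
Anomalous STT without a potential have static, asymptotically flat, hairy black
holes with finite area and $\TH>0$. In every admissible theory they connect a cold
spherical Type A hole to the Schwarzschild solution.
\item
The set on which $\phi$ diverges is as small as possible. If $\psi$ were regular
and $F$ positive on the whole horizon, Hawking's argument \cite{Haw,SF}, which
uses only $\bar\Box\psi=0$, would make $\psi$ constant. The zero set of $F$ is
invariant under time translations, so it must contain a whole generator. In our
solutions it contains exactly one.
\item
Two non-extremal black holes can be in static equilibrium in these theories. This
is impossible in vacuum general relativity \cite{BM}.
\item
The construction needs the anomalous sign. In imaginary time, the metric
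(\ref{sol}) of a single hole is complete and has two ends, one asymptotic to
$\mathbb R^3\times S^1$ and one to $\mathbb R^4$. The second is attached much like
the wormhole of \cite{GS}. In a normal theory the Ricci curvature would be
non-negative, and the splitting theorem \cite{CG} excludes such a manifold.
\end{enumerate}

The results have definite limits. The Brans--Dicke theory is not admissible, and
the asymptotic value of $\psi$ must lie in the range given by (\ref{MT}). The
integral of $\phi$ over the horizon diverges, so the usual entropy formula gives
no finite answer. We have not studied stability, or the geometry far inside the
horizon.

\end{document}
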